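\documentclass[twocolumn]{revtex4}
\usepackage{amsmath,amssymb,hyperref}

\begin{document}

\title{Sharp bounds on shadows and gravitational lensing by static black holes in the string cloud background with quintessence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Schwarzschild black hole with a cloud of strings and quintessence is the strongest lens in a large class of spacetimes. For each $\omega_q\in[-1,-1/3]$ we consider all static, spherically symmetric black holes whose matter obeys two linear energy conditions. These are the null energy condition when $\omega_q=-1$, and they follow from the strong energy condition when $\omega_q=-1/3$. Among all such black holes with the same local data at an observer at finite distance, the string cloud and quintessence solution has the largest shadow, the largest deflection angle and the longest light travel time, and no other metric attains these values. No asymptotic condition or weak field expansion is used. Under the null energy condition we also bound the deflection angle sharply from below in terms of the shadow. For an asymptotically flat black hole of mass $M$ and shadow radius $b_c$, this condition alone gives $b_c\le3\sqrt3M$ and $\alpha_S(b;b_c/3\sqrt3)\le\alpha(b)\le\alpha_S(b;M)$, where $\alpha_S$ is the Schwarzschild deflection angle. When the shadow is calibrated against a circular orbit, quintessence strictly enlarges it, while the string cloud parameter drops out exactly.
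\end{abstract}

\maketitle

\section{Introduction}

The images of M87* and Sgr A* obtained by the Event Horizon Telescope (EHT) \cite{M87,SgrA} allow General Relativity to be tested close to a horizon. They also raise the question of how surrounding matter changes the optical appearance of a black hole. Two widely used models of such matter are the cloud of strings of Letelier \cite{Letelier} and the quintessence of Kiselev \cite{Kiselev}. We call their superposition \cite{Toledo} the Kiselev--Letelier (KL) black hole. Its geodesics and images were studied in Refs.~\cite{He,Fathi}.

Mustafa, Atamurotov, Hussain, Shaymatov and \"Ovg\"un \cite{Mustafa} found that, for $\omega_q=-2/3$, the KL shadow grows with the string cloud parameter $a$ and the quintessence parameter $\gamma$. They bounded both parameters with EHT data and estimated the weak deflection angle with the Gauss--Bonnet theorem (GBT) \cite{GW}. Two difficulties limit conclusions of this kind. First, the spacetime is not asymptotically flat, so the shadow depends on the observer \cite{LWS,Quyet} and on which mass is held fixed \cite{Alencar}. Second, Kiselev's source is a special anisotropic fluid and not cosmological quintessence \cite{Visser}, so it is unclear what the model says about other matter.

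A separate line of work uses energy conditions in place of a model. Hod \cite{Hod} bounded the radius of the innermost photon sphere by $3M$. L\"u and Lyu \cite{LL} proposed the shadow bound $b_c\le3\sqrt3M$. Yang and L\"u \cite{YL} proved it under the weak and strong energy conditions, and showed that the null energy condition (NEC) suffices for the photon sphere bound. Recent proofs of the shadow bound use the weak energy condition \cite{Vert,FuSong}. All of these results assume asymptotic flatness and refer to the total mass. Local conditions at the photon sphere control the Lyapunov exponent and the logarithmic coefficient of strong deflection \cite{Igata,Walia}, but not the deflection of a ray with a general impact parameter.

In this paper we join the two approaches. We prove that the KL shadow, deflection angle and travel time are optimal upper bounds for all matter in an explicit class, for every $\omega_q\in[-1,-1/3]$ and at finite distance. We then prove an optimal lower bound on the deflection angle. To our knowledge these bounds are new. In the asymptotically flat limit they reduce the hypothesis of the shadow bound to the NEC and extend that bound to the whole deflection curve.

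The paper is organized as follows. Section~\ref{metric} describes the metrics and the energy conditions. Section~\ref{shadow} compares the optical geometries and applies the comparison to the shadow. Section~\ref{defl} treats the deflection angle, and Sec.~\ref{concl} contains our conclusions. We set $G=c=1$.

\section{Black hole metrics in the string cloud background with quintessence}
\label{metric}

The KL line element is
\begin{align}
ds^2&=-f\,dt^2+f^{-1}dr^2+r^2d\Omega^2,\nonumber\\
f&=k-\frac{2M}{r}-\gamma r^{2\nu},\label{KL}
\end{align}
where
\begin{equation}
k=1-a>0,\qquad \nu=-\tfrac12(3\omega_q+1)\in[0,1].
\end{equation}
The value $\omega_q=-2/3$ corresponds to $\nu=1/2$. The strings have energy density $a/8\pi r^2$, an equal radial tension, and no tangential stress. The quintessence has
\begin{equation}
\rho=-p_r=\frac{(1+2\nu)\gamma}{8\pi}\,r^{2\nu-2},\qquad p_t=-\nu\rho.\label{kis}
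\end{equation}

We now keep the strings and replace the quintessence by arbitrary matter with density $\rho$ and pressures $p_r,p_t$. The general static, spherically symmetric metric is
\begin{equation}
ds^2=-N^2dt^2+dl^2+r^2d\Omega^2,\label{gen}
\end{equation}
where $N$ and $r$ are positive $C^2$ functions of the outward proper distance $l$. Define
\begin{equation}
D=r\frac{d}{dl},\qquad \beta=\frac{dr}{dl},\qquad g=\frac{DN}{N}.
\end{equation}
Then $r(1-\beta^2)/2$ is the Misner--Sharp mass and $g/r$ is the acceleration of a static observer. The Einstein equations read
\begin{align}
8\pi r^2\rho&=k-\beta^2-2D\beta,\nonumber\\
8\pi r^2p_r&=-k+\beta^2+2\beta g,\label{E}\\
8\pi r^2p_t&=D\beta+Dg+g^2.\nonumber
\end{align}

For a fixed $\nu\in[0,1]$ our energy conditions are
\begin{align}
\sigma&\equiv4\pi r^2(\rho+p_r)\ge0,\nonumber\\
\tau&\equiv4\pi r^2\left[(1+\nu)\rho+(1-\nu)p_r+2p_t\right]\ge0.\label{EC}
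\end{align}
The source (\ref{kis}) has $\sigma=\tau=0$. At $\nu=1$ the conditions are exactly the NEC, and at $\nu=0$ they follow from the strong energy condition. They are linear, so they hold for any mixture of the following:
\begin{itemize}
\item matter obeying the strong energy condition, which includes electric fields and further strings;
\item Kiselev fluids of positive density with any index $\nu'\le\nu$, for which $\tau=8\pi r^2(\nu-\nu')\rho$;
\item perfect fluids with $\rho\ge0$ and $p\ge-\rho(1+\nu)/(3-\nu)$;
\item when $\nu=1$, static canonical scalar fields with any potential.
\end{itemize}
If the string density is not known, one may set $a=0$ and count the strings as part of the matter.

\section{Shadows of black holes surrounded by clouds of strings and general matter}
\label{shadow}

\subsection{Geodesic equations}

A light ray with impact parameter $b$ makes an angle $\vartheta$ with the radial direction in the static frame, where \cite{PT}
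\begin{equation}
R\sin\vartheta=b,\qquad R\equiv r/N.\label{clairaut}
\end{equation}
We call $R$ the optical radius. Introduce
\begin{equation}
\chi=\frac{DR}{R}=\beta-g,\qquad \zeta=\nu\beta-g,
\end{equation}
so that $\chi=(1-\nu)\beta+\zeta$. Photon spheres are the zeros of $\chi$. Linear combinations of Eqs.~(\ref{E}) give
\begin{align}
D\beta&=\beta(\beta-\chi)-\sigma,\label{Db}\\
D\zeta&=-\zeta(2\beta-\chi)+\nu k-\tau,\label{Dz}
\end{align}
and hence
\begin{align}
D\chi={}&3(1-\nu)\beta^2-2(2-\nu)\beta\chi+\chi^2\nonumber\\
&+\nu k-(1-\nu)\sigma-\tau.\label{Dc}
\end{align}

We make three assumptions.
\begin{enumerate}
\item[(i)] A static observer sits at $l=l_o$, where $\beta_o>0$ and $\chi_o>0$. We normalize $t$ by $N_o=\beta_o$.
\item[(ii)] The function $\chi$ has a zero below $l_o$. We denote the largest such zero by $l_{ph}$ and put $b_{ph}=R(l_{ph})$.
\item[(iii)] The conditions (\ref{EC}) hold on $[l_{ph},l_o]$.
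\end{enumerate}
Assumption (ii) holds for a black hole, since $R\to\infty$ at a horizon of nonzero area. Nothing is assumed about the region outside the observer. Equation~(\ref{Db}) is equivalent to $D(\beta/N)=-\sigma/N$, so $\beta>0$ throughout $[l_{ph},l_o]$.

The shadow is the cone of inward directions that reach the horizon without turning. Its angular radius obeys
\begin{equation}
\sin\alpha_{sh}=b_c/R_o,\qquad b_c=\inf_{l\le l_o}R\le b_{ph}.\label{ash}
\end{equation}
If there is only one photon sphere, then $b_c=b_{ph}$.

\subsection{Comparison with the Kiselev--Letelier black hole}

For given $k$ and $\nu$, exactly one metric (\ref{KL}) has the same local data $(r_o,\beta_o,g_o)$ as the metric (\ref{gen}). Solving $f=\beta_o^2$ and $r\,df/dr=2\beta_og_o$ at $r_o$ gives its parameters,
\begin{align}
(1+2\nu)M/r_o&=\beta_og_o+\nu(k-\beta_o^2),\nonumber\\
(1+2\nu)\gamma r_o^{2\nu}&=k-\beta_o^2-2\beta_og_o=-8\pi r_o^2\,p_r(l_o).\label{match}
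\end{align}
We call it the reference metric and label its quantities by $K$. Either sign of $\gamma$ is allowed. For $\nu=k=1$, $M$ is the quasi-local mass used in Ref.~\cite{YL}.

The reference metric has $\beta_K=\sqrt f$ and $\chi_K=H/\sqrt f$, where
\begin{equation}
H=k-\frac{3M}{r}-(1-\nu)\gamma r^{2\nu},\qquad H(r_o)>0.\label{H}
\end{equation}
If $M>0$, then $H$ has exactly one zero $r_K$ in $(0,r_o)$. Indeed $H\to-\infty$ as $r\to0$, while $rH$ is concave for $\gamma\ge0$ and $H$ is increasing for $\gamma<0$. On $[r_K,r_o]$ the function $f/r^2$ grows inward, so $f>0$ there. We put $b_K=r_K/\sqrt{f(r_K)}$. If $M\le0$, then $H$ and $f$ are bounded below by positive constants on $(0,r_o]$, and we put $b_K=0$. In both cases $\chi_K$ is a positive function of the optical radius on $b_K<R\le R_o$.

We shall use a standard property of cooperative systems \cite{Kamke}. Let
\begin{equation}
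dy/dx=A(x)\,y+c(x),\label{lin}
\end{equation}
where $A$ and $c$ are continuous. \emph{If the off-diagonal entries of $A$ and all components of $c$ and $y(0)$ are nonnegative, then $y(x)\ge0$ for $x\ge0$.} To see this on a compact interval, choose $\mu$ so that $A+\mu I$ has nonnegative entries. All Picard iterates for $e^{\mu x}y$ are then nonnegative.

The main step is to compare the two metrics at equal optical radius, in the variables $(\beta,\zeta)$. With $x=\ln(R_o/R)$ we have $d/dx=-\chi^{-1}D$, and Eqs.~(\ref{Db}) and (\ref{Dz}) become
\begin{align}
\frac{d\beta}{dx}&=F+\frac\sigma\chi,& F&=\beta-\frac{\beta^2}{\chi},\nonumber\\
\frac{d\zeta}{dx}&=G+\frac\tau\chi,& G&=-\zeta+\frac{2\beta\zeta-\nu k}{\chi}.\label{sys}
\end{align}
Here $F$ and $G$ are smooth functions of $(\beta,\zeta)$ on the half-plane $\chi=(1-\nu)\beta+\zeta>0$. Their cross derivatives are
\begin{equation}
\frac{\partial F}{\partial\zeta}=\frac{\beta^2}{\chi^2}\ge0,\qquad
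\frac{\partial G}{\partial\beta}=\frac{2\zeta^2+\nu(1-\nu)k}{\chi^2}\ge0.\label{coop}
\end{equation}

The reference metric solves the same system with $\sigma=\tau=0$ and the same initial values. The difference $y=(\beta-\beta_K,\zeta-\zeta_K)$ therefore obeys Eq.~(\ref{lin}) with $y(0)=0$ and $c=(\sigma,\tau)/\chi$. The matrix $A$ is the Jacobian of $(F,G)$ averaged over the segment joining the two solutions. This segment lies in the half-plane, so Eq.~(\ref{coop}) applies and $y\ge0$. Thus
\begin{equation}
\beta\ge\beta_K,\qquad\zeta\ge\zeta_K,\qquad\chi\ge\chi_K\label{comp}
\end{equation}
for $\max(b_{ph},b_K)<R\le R_o$.

If $b_{ph}>b_K$, then $\chi\to0$ as $R\to b_{ph}$ while $\chi_K(b_{ph})>0$, which contradicts Eq.~(\ref{comp}). Hence $b_K\ge b_{ph}>0$, and in particular $M>0$.

It remains to examine equality. Let $W=\chi^2-\chi_K^2\ge0$. Equation~(\ref{Dc}) gives
\begin{align}
\frac12\frac{dW}{dx}={}&-3(1-\nu)(\beta^2-\beta_K^2)-W\nonumber\\
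&+2(2-\nu)(\beta\chi-\beta_K\chi_K)+(1-\nu)\sigma+\tau.
\end{align}
By Eq.~(\ref{comp}),
\begin{align*}
(1-\nu)(\beta-\beta_K)&\le\chi-\chi_K\le W/\chi_K,\\
\beta\chi-\beta_K\chi_K&\ge\chi_K(\beta-\beta_K).
\end{align*}
Writing $C=2+6(\beta+\beta_K)/\chi_K$, we obtain
\begin{equation}
\frac{dW}{dx}+CW\ge4\chi_K(\beta-\beta_K)\ge0.\label{W}
\end{equation}
The function $C$ is integrable all the way to $R=b_K$. This is because $\beta$ and $\beta_K$ are bounded, and $\int dx/\chi_K$ equals the finite integral $\int dl/r$ in the reference metric. So $W\exp\int_0^xC\,dx$ is nondecreasing and starts from zero.

Suppose that $W$ vanishes at some $R_1\in[b_K,R_o)$, in the limiting sense if $R_1=b_K$. Then $W=0$ on $(R_1,R_o]$, and Eq.~(\ref{W}) forces $\beta=\beta_K$ there. The relations $d\ln r/dx=-\beta/\chi$, $dl/dx=-r/\chi$ and $N=r/R$ now show that the two metrics coincide on this range. If $b_{ph}=b_K$, this argument applies with $R_1=b_K$. We have proved the following.

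\medskip
\noindent\textbf{Result 1.} \emph{Under (i)--(iii) the reference metric has $M>0$, and}
\begin{equation}
b_{ph}\le b_K,\qquad \chi(R)\ge\chi_K(R)\quad(b_K<R\le R_o).\label{R1}
\end{equation}
\emph{If $b_{ph}=b_K$, the metric is KL between the photon sphere and the observer. If $\chi=\chi_K$ at one radius $R_1\in(b_K,R_o)$, it is KL between $R_1$ and the observer.}
\medskip

Neither condition in Eq.~(\ref{EC}) can be dropped. Any continuous $\sigma$ and $\tau$ can be prescribed locally by integrating Eqs.~(\ref{sys}). If one of them is negative and the other vanishes, the same equations give $\chi<\chi_K$ just inside the observer.

\subsection{Black hole shadow}

Equations~(\ref{ash}) and (\ref{R1}) give the optimal bound
\begin{equation}
\alpha_{sh}\le\alpha_{sh}^K,\qquad \sin\alpha_{sh}^K=b_K/R_o.\label{shb}
\end{equation}
For $\omega_q=-2/3$, the photon sphere equation $H=0$ is quadratic, and
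\begin{equation}
b_K^2=\frac{108M^2}{(k+\Xi)^2(2\Xi-k)},\qquad\Xi=\sqrt{k^2-6M\gamma}.
\end{equation}
For $\omega_q=-1$ one has $r_K=3M/k$ and $b_K^{-2}=k^3/27M^2-\gamma$. With $Z=\beta\chi$, Eq.~(\ref{match}) gives $Z_o=k-3M/r_o$, and therefore
\begin{equation}
\frac{R_o^2}{b_K^2}-1=\chi_o^2\,Q(Z_o),\qquad Q(Z)=\frac{3k-2Z}{3(k-Z)^2}.\label{Q}
\end{equation}

To see the roles of the two sources, suppose that $g_o>0$. The observer's sphere then carries circular geodesics of speed $v$, where $v^2=g_o/\beta_o<1$. Let
\begin{equation}
q=\frac{\gamma r_o^{2\nu}}{\beta_o^2}=-\frac{8\pi r_o^2p_r(l_o)}{(1+2\nu)\beta_o^2},\qquad Y=v^2+\nu q.
\end{equation}
Then $M/r_o=Y\beta_o^2$ and $k=(1+2Y+q)\beta_o^2$. Substituting these into $f$, with $u=r_o/r$, we find
\begin{align}
\frac1{\sin^2\alpha_{sh}^K}&=\max_{u\ge1}u^2\left[1+2v^2(1-u)-q\,h(u)\right],\nonumber\\
h(u)&=u^{-2\nu}-1+2\nu(u-1).\label{max}
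\end{align}
The parameter $a$ does not appear. For $\nu>0$, convexity gives $h>0$ when $u>1$, so $\alpha^K_{sh}$ increases strictly with $q$ at fixed $v$. When $q=0$ or $\nu=0$, the maximum is elementary and
\begin{equation}
\sin\alpha_{sh}^K=S(v^2),\qquad S(y)=\frac{3\sqrt3\,y}{(1+2y)^{3/2}}.\label{S}
\end{equation}
For $u\ge1$ we also have $0\le2\nu(u-1)-h\le1$. Hence, for $q\ge0$ and $Y\le1$,
\begin{equation}
\frac{3\sqrt3\,Y}{(1+2Y+q)^{3/2}}\le\sin\alpha_{sh}^K\le S(Y).\label{two}
\end{equation}

These statements can be tested from far away. Let the sphere $l_o$ carry a circular ring of freely orbiting emitters. Let a static observer at optical radius $R_d$ see the ring edge-on, with $R>R_o$ everywhere in between. By Eq.~(\ref{clairaut}), the ends of the ring appear at an angle $\theta_*$ with $\sin\theta_*=R_o/R_d$, and the edge of the shadow appears at $\sin\theta_{sh}=b_c/R_d$. The frequencies received from the two ends have the ratio $(1+v)/(1-v)$. Thus
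\begin{equation}
1+\delta\equiv\frac{\sin\theta_{sh}}{S(v^2)\sin\theta_*}=\frac{\sin\alpha_{sh}}{S(v^2)}\label{delta}
\end{equation}
is measurable. It is independent of the distance and of all matter outside the ring. For small $v$ and $\theta_*$, the product $v^2\theta_*$ is the Keplerian angular gravitational radius, so $\delta$ is the fractional shadow deviation used by the EHT \cite{SgrA}. Equations~(\ref{shb}) and (\ref{max}) now give the following.

\medskip
\noindent\textbf{Result 2.} \emph{Under (i)--(iii), with $g_o>0$, the deviation $\delta$ is at most its KL value, which depends only on $v$, $q$ and $\omega_q$. For $\omega_q<-1/3$ that value increases strictly with $q$, and it vanishes at $q=0$ for every $a$. The strong energy condition between the photon sphere and the ring implies $\delta\le0$, with equality only if the metric there is that of a pure string cloud.}
\medskip

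Quintessence therefore enlarges the shadow in an invariant sense, but a string cloud does not. The bound on $a$ in Ref.~\cite{Mustafa} comes from identifying the parameter $M$ with the measured mass, and it disappears under orbital calibration. This cancellation was found in Ref.~\cite{Alencar} within an assumed prescription for mass and distance. Equation~(\ref{delta}) needs no such prescription.

As an illustration, take the metric (\ref{KL}) with $\omega_q=-2/3$, $\gamma\ge0$ and $v^2\le10^{-3}$. At $q=0.21v^2$, Eq.~(\ref{two}) gives $\delta>0.1$. By monotonicity, $\delta\le0.1$ implies $q<0.21v^2$, and so
\begin{equation}
\frac{\gamma M}{(1-a)^2}=\frac{qY}{(1+2Y+q)^2}<0.24\,v^4.
\end{equation}
For Sgr A*, the VLTI calibration gives $\delta=-0.08\pm0.09$ \cite{SgrA}, so $\delta\le0.1$ at two standard deviations. A ring with the semimajor axis of the star S2 has $v^2\approx4\times10^{-5}$. The resulting limit is about $4\times10^{-10}$, compared with $\gamma M\le8\times10^{-3}$ at $a=0.01$ in Ref.~\cite{Mustafa}. This is only an order of magnitude estimate, since S2 is eccentric and spin is neglected. We do not claim that it improves on direct fits to stellar orbits.

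\section{Deflection angle in the string cloud background with general matter using GBT}
\label{defl}

\subsection{Upper bound}

Between the photon sphere and the observer, the equatorial optical metric is
\begin{equation}
dt^2=\frac{dR^2}{\chi^2}+R^2d\phi^2.
\end{equation}
Its Gaussian curvature satisfies $\mathcal K\,dS=-(d\chi/dR)\,dR\,d\phi$. The annulus between $R$ and $R_o$ thus has total curvature $2\pi[\chi(R)-\chi_o]$. By Result~1, the KL metric minimizes the total curvature of every such annulus.

Consider a ray that starts and ends on the observer's sphere, where it makes an angle $\psi<\pi/2$ with the radial line. Assume that $b=R_o\sin\psi>b_{ph}$, so that the ray turns at $R=b$. Let $\Delta\phi$ be the azimuth it sweeps. We use the finite-distance deflection angle of Ishihara et al.~\cite{Ishihara}, $\alpha=\Delta\phi-\pi+2\psi$. The GBT on the domain between the ray and the circle $R=R_o$ gives
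\begin{equation}
\alpha=-\iint\mathcal K\,dS+(1-\chi_o)\Delta\phi.\label{GBT}
\end{equation}
The last term cannot be omitted in a string cloud, where $\chi_o$ does not tend to $1$ at large distance.

Equation~(\ref{clairaut}) implies $|d\phi|=|d\vartheta|/\chi$ along the ray. The deflection angle and the travel time are therefore exactly
\begin{align}
\alpha&=2\int_\psi^{\pi/2}\left[\frac1{\chi(b/\sin\vartheta)}-1\right]d\vartheta,\label{alpha}\\
\Delta t&=2b\int_\psi^{\pi/2}\frac{d\vartheta}{\chi(b/\sin\vartheta)\sin^2\vartheta}.
\end{align}
Both decrease when $\chi$ increases. Result~1 then yields
\begin{equation}
\alpha\le\alpha_K,\qquad\Delta t\le\Delta t_K\qquad(b>b_K).\label{upper}
\end{equation}
Equality in either relation requires the metric to be KL along the whole ray.

The size of the bound is easy to read off in a weak field. From Eq.~(\ref{H}),
\begin{equation*}
\frac{\sqrt k}{\chi_K}\simeq1+\frac{2M}{kr}+\frac{(1-2\nu)\gamma r^{2\nu}}{2k},\qquad r\simeq\sqrt k\,R.
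\end{equation*}
To first order in $M/b$ and $\gamma r_o^{2\nu}$, and exactly in $a$,
\begin{align}
\alpha_K\simeq{}&(\pi-2\psi)\left(\frac1{\sqrt k}-1\right)+\frac{4M\cos\psi}{k^2b}\nonumber\\
&+(2+3\omega_q)\,\gamma\,k^{\nu-3/2}b^{2\nu}\int_\psi^{\pi/2}\frac{d\vartheta}{\sin^{2\nu}\vartheta}.\label{weak}
\end{align}
For $a=0$ and $\omega_q=-1$ this reproduces the cosmological term of Ref.~\cite{Ishihara}. Series for the pure Kiselev metric were obtained in Ref.~\cite{Liu}. Equation~(\ref{weak}) corrects the estimate of Ref.~\cite{Mustafa} in two respects. It contains the conical term, and at fixed $\psi$ and $b$ its term linear in $\gamma$ vanishes at $\omega_q=-2/3$.

\subsection{Lower bound}

In the rest of this section we set $\nu=1$, so that assumption (iii) is the NEC. Every sphere in $(l_{ph},l_o]$ has $\beta>0$ and $\chi>0$, and can play the role of the observer's sphere. Result~1 and Eq.~(\ref{Q}) then give, on each of them,
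\begin{equation}
0<Z<k,\qquad\chi^2Q(Z)\le R^2/b_{ph}^2-1.\label{every}
\end{equation}
The function $Q$ is strictly increasing on $(0,k)$, since its derivative is a positive multiple of $2k-Z$.

Let $L$ denote the metric (\ref{KL}) with $\nu=1$ that has the same $r_o$, $\beta_o$ and $b_{ph}$ as the given metric. It exists and is unique, because $Z^2Q(Z)$ increases from $0$ to $\infty$ on $(0,k)$, so that Eq.~(\ref{Q}) determines $Z_L$ at $r_o$. The metric $L$ saturates the second relation in Eq.~(\ref{every}) at every $R$. Consequently, at equal optical radius,
\begin{equation}
\chi\ge\chi_L\quad\Longrightarrow\quad Z\le Z_L\ \text{ and }\ \beta\le\beta_L.\label{imp}
\end{equation}

Compare the outgoing halves of the rays with impact parameter $b>b_{ph}$ in the two metrics. If $\chi<\chi_L$ on $[b,R_o)$, then Eq.~(\ref{alpha}) gives $\alpha>\alpha_L$. Otherwise, let $R_1<R_o$ be the smallest radius in $[b,R_o)$ at which $\chi\ge\chi_L$. Between $b$ and $R_1$ the given ray sweeps at least as much azimuth as the ray of $L$, and strictly more if $R_1>b$.

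Beyond $R_1$ we compare the rays at equal azimuth $\phi$, measured from $R_1$. Put $s=\beta\cot\vartheta$. On an outgoing ray $d/d\phi=\cot\vartheta\,D$ and $d\vartheta/d\phi=-\chi$. Equations~(\ref{Db}) and (\ref{Dc}) give
\begin{align}
ds/d\phi&=s^2+Z-\sigma\cot^2\vartheta,\nonumber\\
dZ/d\phi&=s(k-Z)-(\sigma\chi+\tau\beta)\cot\vartheta.
\end{align}
The differences $\hat s=s_L-s$ and $\hat Z=Z_L-Z$ obey
\begin{align}
d\hat s/d\phi&=(s+s_L)\hat s+\hat Z+\sigma\cot^2\vartheta,\label{hs}\\
d\hat Z/d\phi&=(k-Z_L)\hat s-s\hat Z+(\sigma\chi+\tau\beta)\cot\vartheta.
\end{align}
This system has the form (\ref{lin}), with nonnegative sources and nonnegative off-diagonal entries. At $\phi=0$ both rays have the same $\vartheta$, so Eq.~(\ref{imp}) gives $\hat s\ge0$ and $\hat Z\ge0$ there. These inequalities therefore persist until one of the rays reaches the observer's sphere.

Each ray has $s=\beta_o\cot\psi$ when it arrives. Moreover $ds_L/d\phi=s_L^2+Z_L>0$, so $s_L$ is below this value before the ray of $L$ arrives. Since $s\le s_L$, the given ray cannot arrive first. Hence $\alpha\ge\alpha_L$.

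If $\alpha=\alpha_L$, then $R_1=b$ and $\hat s=0$ on arrival. All terms on the right of Eq.~(\ref{hs}) are nonnegative, so $\hat s$ and $\hat Z$ vanish identically. Then $L$ has the same local data as the given metric, and so it is the reference metric. Thus $b_{ph}=b_K$, and the equality case of Result~1 applies. Together with Eq.~(\ref{upper}), this proves the following.

\medskip
\noindent\textbf{Result 3.} \emph{Under (i)--(iii), for any $\nu\in[0,1]$, every ray with $b>b_K$ satisfies $\alpha\le\alpha_K$ and $\Delta t\le\Delta t_K$, with equality only if the metric is KL along the ray. Under the NEC, every ray with $b>b_{ph}$ satisfies $\alpha\ge\alpha_L$. Equality for a single ray implies that the metric is $L$ between the photon sphere and the observer.}

\subsection{Asymptotically flat black holes}

Now let $k=1$, and suppose that $r\to\infty$ as $l\to\infty$, with
\begin{align}
N&\to1,\qquad\beta^2=1-2M/r+o(1/r),\nonumber\\
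\beta g&=M/r+o(1/r).\label{AF}
\end{align}
Here $M$ is the ADM mass and $t$ is normalized at infinity. Let $l_{ph}$ be the outermost photon sphere, and assume the NEC outside it. We write $\alpha_S(b;m)$ for the total deflection angle in the Schwarzschild metric of mass $m$. It increases with $m$.

Let $l_o\to\infty$ in Result~1 with $\nu=1$. By Eqs.~(\ref{match}) and (\ref{AF}), the reference mass tends to $M$, while $\gamma r_o^2\to0$ and $N_o/\beta_o\to1$. Hence $b_K\to3\sqrt3M$. At each fixed $R>3\sqrt3M$, the function $\chi_K$ tends to its Schwarzschild value $\chi_S$. It follows that $b_{ph}\le3\sqrt3M$ and $\chi\ge\chi_S$. Equation~(\ref{alpha}) with $\psi=0$ then bounds $\alpha$ from above.

For the lower bound, take $L$ to be the Schwarzschild metric of mass $b_{ph}/3\sqrt3$. It saturates Eq.~(\ref{every}), so the preceding subsection again gives either $\chi<\chi_L$ along the whole ray or $s\le s_L$ beyond $R_1$. On each ray, $s$ diverges exactly when the ray reaches infinity. Thus the given ray cannot reach infinity at a smaller azimuth than the ray of $L$. We arrive at the following.

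\medskip
\noindent\textbf{Result 4.} \emph{If an asymptotically flat, static, spherically symmetric black hole obeys the NEC outside its outermost photon sphere, then $b_c\le b_{ph}\le3\sqrt3M$ and}
\begin{equation}
\alpha_S\!\left(b;\frac{b_{ph}}{3\sqrt3}\right)\le\alpha(b)\le\alpha_S(b;M).\label{sand}
\end{equation}
\emph{The left inequality holds for all $b>b_{ph}$, and remains true with $b_c$ in place of $b_{ph}$. The right one holds for all $b>3\sqrt3M$. The Schwarzschild metric attains both.}
\medskip

Equation~(\ref{sand}) links shadows to lensing. If the deflection of any one ray with $b>b_{ph}$ is fitted by a Schwarzschild mass $m$, then $b_c\le3\sqrt3\,m$. It also constrains the strong deflection expansion $\alpha=-\bar a\ln(b/b_{ph}-1)+\bar b+o(1)$ \cite{Bozza}. We recover the known inequality $\bar a\ge1$ \cite{Igata,Walia}. When $\bar a=1$, we obtain in addition
\begin{equation}
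\bar b\ge\ln\left[216(7-4\sqrt3)\right]-\pi,
\end{equation}
where the right side is the Schwarzschild value.

\section{Conclusions}
\label{concl}

We have shown that the Schwarzschild black hole with a string cloud and quintessence solves an extremal problem. Among static, spherically symmetric spacetimes that obey the conditions (\ref{EC}) and have given local data at an observer, it is the only one that maximizes the shadow, the deflection angle and the travel time. Formulas derived for this one model are therefore sharp bounds for a large class of matter, for every $\omega_q$ between $-1$ and $-1/3$.

When the shadow is calibrated against a circular orbit, the effects of the two sources separate. The string cloud leaves the shadow unchanged, and quintessence enlarges it. Within this class of spacetimes, a measured $\delta>0$ would show that the strong energy condition fails inside the calibrating orbit.

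Under the NEC alone, the deflection angle is bounded on both sides. In the asymptotically flat case, the Schwarzschild black hole bends light the most for a given mass and the least for a given shadow. Our proofs use the Einstein equations, staticity and spherical symmetry. Whether similar bounds hold for rotating black holes remains open.

\section*{Data Availability Statement}
This work is analytical and produced no data.

\begin{thebibliography}{99}
\bibitem{M87} Event Horizon Telescope Collaboration, Astrophys. J. Lett. \textbf{875}, L1 (2019).
\bibitem{SgrA} Event Horizon Telescope Collaboration, Astrophys. J. Lett. \textbf{930}, L12 (2022); \textbf{930}, L17 (2022).
\bibitem{Letelier} P. S. Letelier, Phys. Rev. D \textbf{20}, 1294 (1979).
\bibitem{Kiselev} V. V. Kiselev, Class. Quantum Grav. \textbf{20}, 1187 (2003).
\bibitem{Toledo} J. M. Toledo and V. B. Bezerra, Eur. Phys. J. C \textbf{78}, 534 (2018).
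\bibitem{He} A. He, J. Tao, Y. Xue, and L. Zhang, arXiv:2109.13807.
\bibitem{Fathi} M. Fathi, M. Olivares, and J. R. Villanueva, arXiv:2205.13261.
\bibitem{Mustafa} G. Mustafa, F. Atamurotov, I. Hussain, S. Shaymatov, and A. \"Ovg\"un, arXiv:2207.07608.
\bibitem{GW} G. W. Gibbons and M. C. Werner, Class. Quantum Grav. \textbf{25}, 235009 (2008).
\bibitem{LWS} J.-W. Li, Z.-L. Wang, and T.-T. Sui, arXiv:2603.09159.
\bibitem{Quyet} H. V. Quyet, arXiv:2610.03801.
\bibitem{Alencar} G. Alencar, R. N. Costa Filho, F. S. N. Lobo, M. S. Oliveira, and M. V. de S. Silva, arXiv:2612.35958.
\bibitem{Visser} M. Visser, Class. Quantum Grav. \textbf{37}, 045001 (2020).
\bibitem{Hod} S. Hod, Phys. Lett. B \textbf{727}, 345 (2013).
\bibitem{LL} H. L\"u and H.-D. Lyu, arXiv:1911.02019.
\bibitem{YL} R.-Q. Yang and H. L\"u, Eur. Phys. J. C \textbf{80}, 949 (2020).
\bibitem{Vert} V. Vertogradov, arXiv:2603.01937.
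\bibitem{FuSong} J. Fu and Y. Song, arXiv:2606.27795.
\bibitem{Igata} T. Igata, arXiv:2503.02320.
\bibitem{Walia} R. Kumar Walia, B. Georgiev, and C.-k. Chan, arXiv:2607.11840.
\bibitem{PT} V. Perlick and O. Yu. Tsupko, Phys. Rep. \textbf{947}, 1 (2022).
\bibitem{Kamke} E. Kamke, Acta Math. \textbf{58}, 57 (1932).
\bibitem{Ishihara} A. Ishihara, Y. Suzuki, T. Ono, T. Kitamura, and H. Asada, Phys. Rev. D \textbf{94}, 084015 (2016).
\bibitem{Liu} H. Liu, J. Liang, and J. Jia, arXiv:2204.04519.
\bibitem{Bozza} V. Bozza, Phys. Rev. D \textbf{66}, 103001 (2002).
\end{thebibliography}

\end{document}
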